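\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\grad}{\nabla_{\mathcal H}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

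\title[Dimension-free inequalities on step-two Carnot groups]{Dimension-free logarithmic Sobolev and gradient inequalities on step-two Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the families of step-two Carnot groups on which the hypoelliptic heat kernel satisfies the logarithmic Sobolev inequality and the H.-Q.~Li gradient inequality with uniform constants. Both constants are bounded above and below in terms of one number computed from the Lie bracket. The bounds involve neither the dimension of the first layer nor that of the second. We deduce a necessary and sufficient condition for the logarithmic Sobolev inequality on infinite-dimensional Heisenberg-like groups whose center may be infinite-dimensional. The proofs use the F\"ollmer process, an entropy estimate for a noisy observation of its drift, and a stopping time argument.
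\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Carnot groups of step two are the simplest spaces carrying a diffusion which is hypoelliptic but not elliptic. This diffusion consists of a Euclidean Brownian motion and some of its L\'evy areas. The subject of this article is the dependence on the dimension in functional inequalities for its law.

Let $P_t$ be the heat semigroup on $\R^n$ and let $\mu_t$ be the Gaussian measure with covariance $t\operatorname{Id}$. Then
\begin{align*}
|\nabla P_tf|\le P_t|\nabla f|,\qquad \Ent_{\mu_t}(f^2)\le 2t\int|\nabla f|^2d\mu_t .
\end{align*}
The second estimate is the logarithmic Sobolev inequality of Gross \cite{Gross}. Its constant does not depend on $n$, and so it remains true on Wiener space.

On a Carnot group the natural gradient is the horizontal gradient $\grad$, and the Bakry--\'Emery curvature is not bounded below. Driver and Melcher \cite{DM} showed that on the three-dimensional Heisenberg group one still has $|\grad P_tf|^p\le K_pP_t|\grad f|^p$ for $p>1$, necessarily with $K_p>1$. Melcher \cite{Melcher} extended this estimate to other Lie groups. The endpoint
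\begin{align}\label{eq:Li-intro}
|\grad P_tf|\le K\,P_t|\grad f|
\end{align}
was proved on the Heisenberg group by H.-Q.~Li \cite{Li}, see also \cite{BBBC}. Unlike the case $p>1$, it implies the logarithmic Sobolev inequality for the heat kernel measure. It was extended to H-type groups by Eldredge \cite{Eldredge} and by Hu and Li \cite{HuLi}, while Hebisch and Zegarli\'nski \cite{HZ} obtained the logarithmic Sobolev inequality on these groups directly. Very recently Baudoin and Yang \cite{BY} proved \eqref{eq:Li-intro} on every Carnot group, with $K$ depending on the homogeneous dimension.

Much less is known about constants which do not depend on the dimension. Gordina and Luo \cite{GL} obtained a uniform logarithmic Sobolev constant for groups with one-dimensional center, and with it the inequality on infinite-dimensional Heisenberg groups with one-dimensional center. Their proof is by tensorization and projection, and this method was developed further in \cite{Zhang,BGS}. For general Heisenberg-like groups one has a logarithmic Sobolev inequality for the \emph{elliptic} heat kernel \cite{DG} and a \emph{reverse} logarithmic Sobolev inequality for the hypoelliptic one \cite{BGM}. The hypoelliptic theory in \cite{BGM,DEM} requires a finite-dimensional center, and removing this restriction is proposed in \cite[Section~9]{DEM}.

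This leaves the following problem: on which step-two groups do the two inequalities hold with dimension-free constants? Our goal is to solve it. To a step-two Carnot group $\G$ we attach a number $\vartheta(\G)$, which measures how much L\'evy area a single horizontal direction takes part in, see Definition~\ref{def:theta}. The results are as follows.

\begin{enumerate}[leftmargin=*]
\item \textbf{Logarithmic Sobolev inequality.} Theorem~\ref{thm:LSI} gives the inequality with an explicit constant depending only on $\vartheta(\G)$. The number $\vartheta(\G)$ stays bounded on many families in which both layers have unbounded dimension, such as all H-type groups and the groups attached to graphs of bounded degree.
\item \textbf{The H.-Q.~Li inequality.} In Theorem~\ref{thm:Li} we prove \eqref{eq:Li-intro} with $K$ depending only on $\vartheta(\G)$. Theorem~\ref{thm:char} shows that boundedness of $\vartheta$ is also necessary, for either inequality.
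\item \textbf{Infinite-dimensional groups.} Theorem~\ref{thm:infinite} treats a Brownian motion in a Hilbert space together with countably many L\'evy areas. Its law satisfies the logarithmic Sobolev inequality for the horizontal gradient if and only if $\vartheta<\infty$.
\end{enumerate}

We indicate why the existing methods do not give these statements. The arguments in \cite{Li,BBBC,Eldredge,HuLi,HZ,BY} rest on pointwise heat kernel estimates, and the constants in these estimates depend on the dimension. Tensorization requires the structure matrices of the group to split simultaneously into blocks of bounded size, which is automatic for one matrix but not for several. The generalized curvature-dimension inequality of Baudoin and Garofalo \cite{BG} is dimension-free, but it bounds the entropy by the horizontal and the vertical Fisher information together, see \cite{BB}. The difficulty is to remove the vertical term.

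Our proof does this on path space. A density $f$ with entropy $H$ and horizontal Fisher information $I$ tilts the Wiener measure, so that the Brownian motion acquires the F\"ollmer drift $Y$. We forget the piece of the path on a short interval $[0,\eps]$. This regularizes $f$ in the vertical directions and does not increase $I$. Consequently the rest of the path has entropy at most $CI$ plus a small multiple of $H$. The main step is to show that the initial drift $Y_0$ can nevertheless be detected in the rest of the path. The drift rotates with a random angular velocity, for which we have no pointwise bound. We follow it by means of a \emph{noisy} observation of that velocity. The observation costs entropy of order $\eps^2H$, whereas the detected drift accounts for entropy of order $\eps|Y_0|^2$. This gives $|Y_0|^2\le CI+H$, and applying this bound at all scales proves the logarithmic Sobolev inequality.

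Section~\ref{s:prelim} fixes the setting and Section~\ref{s:main} contains the statements. The F\"ollmer process is studied in Section~\ref{s:prob}. Sections~\ref{s:proof1}, \ref{s:proof2} and \ref{s:proof3} are devoted to the proofs.

\section{Preliminaries}\label{s:prelim}

\subsection{Carnot groups of step two}
Let $\Omega_1,\dots,\Omega_k$ be linearly independent skew-symmetric operators on the Euclidean space $\R^n$, and put $\omega(x,y)=(\langle\Omega_ax,y\rangle)_{a=1}^k$. The group $\G$ is $\R^n\times\R^k$ with the product
\begin{align*}
(x,z)(x',z')=\left(x+x',\,z+z'+\tfrac12\omega(x,x')\right).
\end{align*}
Its identity is $e=(0,0)$ and its dilations are $\delta_r(x,z)=(rx,r^2z)$. Every step-two Carnot group with an inner product on its first layer has this form, see \cite[Section~3.2]{BLU}.

A linear change of the variable $z$ does not affect the horizontal structure. We therefore assume from now on that
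\begin{align}\label{eq:normal}
\tr(\Omega_a^*\Omega_b)=\delta_{ab}.
\end{align}
For $\lambda\in\R^k$ we write $\Omega_\lambda=\sum_a\lambda_a\Omega_a$, so that $\|\Omega_\lambda\|_{HS}=|\lambda|$.

\begin{definition}\label{def:theta}
Under the normalization \eqref{eq:normal}, let $T=\sum_a\Omega_a^*\Omega_a$ and
\begin{align*}
\vartheta(\G)=\|T\|_{op}=\max_{|v|=1}\sum_{a=1}^k|\Omega_av|^2,\qquad \kappa=\max\{1,\vartheta(\G)\}.
\end{align*}
\end{definition}

The operator $T$ depends only on the span of the $\Omega_a$, and not on the orthonormal basis chosen in it. By duality, for $y_1,\dots,y_k\in\R^n$,
\begin{align}\label{eq:dual}
\Big|\sum_a\Omega_ay_a\Big|^2\le\kappa\sum_a|y_a|^2 .
\end{align}

\subsection{The sub-Laplacian and its heat semigroup}
Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. The vector fields
\begin{align*}
Z_a=\partial_{z_a},\qquad X_i=\partial_{x_i}+\frac12\sum_a\langle\Omega_ax,e_i\rangle Z_a
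\end{align*}
are left-invariant, the $Z_a$ are central, and $[X_i,X_j]=\sum_a\langle\Omega_ae_i,e_j\rangle Z_a$. We write $\grad f=(X_if)_i$, $Zf=(Z_af)_a$ and $L=\frac12\sum_iX_i^2$. The bracket relations give
\begin{align}\label{eq:commute}
L\grad f-\grad Lf=\sum_a\Omega_a\grad Z_af .
\end{align}

Let $B$ be a standard Brownian motion in $\R^n$ under $\bP$, with filtration $(\cF_s)$. The hypoelliptic Brownian motion
\begin{align*}
g_t=\Big(B_t,\ \frac12\int_0^t\omega(B_s,dB_s)\Big)
\end{align*}
has generator $L$. Its law is denoted by $\mu_t$, and $P_tf(g)=\E f(gg_t)$. The increment $g_s^{-1}g_t$ is a function of $(B_r-B_s)_{s\le r\le t}$ and has law $\mu_{t-s}$, and $\delta_rg_t$ has law $\mu_{r^2t}$. The density of $\mu_t$ is a Schwartz function \cite[Chapter~1]{FS}. For $f\ge0$ we use the notation
\begin{align*}
\Ent_\mu(f)=\int f\log f\,d\mu-\int f\,d\mu\,\log\int f\,d\mu .
\end{align*}

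Let $\cD$ be the space of functions on $\G$ which are the sum of a constant and a Schwartz function, and let $\cD_+=\{f\in\cD:\inf f>0\}$. These classes are preserved by translations, by dilations, and by convolution with $\mu_t$ on either side. For $f\in\cD$, each iterated left-invariant derivative of $P_tf$ is bounded, locally uniformly in $t\ge0$. Throughout, $C$ and $c$ denote positive absolute constants.

\section{Main results}\label{s:main}

\subsection{The logarithmic Sobolev inequality}
Set
\begin{align}\label{eq:Lambda}
\Lambda=12\,(25000\,\kappa^2)^{16\kappa+1}.
\end{align}

\begin{theorem}\label{thm:LSI}
Let $\G$ be a step-two Carnot group and let $t>0$.
\begin{enumerate}[leftmargin=*]
\item For every $f\in\cD_+$,
\begin{align}\label{eq:Fisher}
\frac{|\grad P_tf|^2}{P_tf}\le2\Lambda\,P_t\Big(\frac{|\grad f|^2}{f}\Big).
\end{align}
\item For every $f\in\cD$,
\begin{align}\label{eq:LSI}
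\Ent_{\mu_t}(f^2)\le4\Lambda t\int|\grad f|^2d\mu_t .
\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:cutoff}
If $\chi\in C_c^\infty(\G)$ equals $1$ near $e$, then $\|\grad(\chi\circ\delta_{1/R})\|_\infty\to0$ as $R\to\infty$. Hence \eqref{eq:LSI} extends to smooth $f$ such that $f$ and $\grad f$ have polynomial growth. Applying \eqref{eq:Fisher} to $1+rf$ and letting $r\to0$ we also get
\begin{align}\label{eq:L2}
|\grad P_tf|^2\le2\Lambda\,P_t|\grad f|^2,\qquad f\in\cD .
\end{align}
\end{remark}

\begin{example}\label{ex:theta}
The number $\vartheta$ is easy to compute.
\begin{enumerate}[leftmargin=*]
\item On an H-type group $\Omega_a^*\Omega_a=\operatorname{Id}/n$, so $\vartheta=k/n<1$. Thus \eqref{eq:LSI} holds on all H-type groups with one absolute constant.
\item Given a graph on $\{1,\dots,n\}$, take one L\'evy area of $(B^i,B^j)$ for each edge $ij$. Then $T$ is diagonal, and $\vartheta$ is half of the maximal degree. For the free step-two group this gives $\vartheta=(n-1)/2$.
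\item One always has $\vartheta\le k/2$, because $\|\Omega_a\|_{op}^2\le1/2$.
\item For a direct product, $\vartheta$ is the maximum over the factors. It does not increase under a quotient by a subspace of the second layer.
\end{enumerate}
\end{example}

\subsection{The H.-Q.~Li inequality}

\begin{theorem}\label{thm:Li}
There is an absolute constant $C$ such that on every step-two Carnot group
\begin{align*}
|\grad P_tf|\le(2\kappa)^{C\kappa}\,P_t|\grad f|\qquad\text{for all }f\in\cD,\ t>0 .
\end{align*}
\end{theorem}

Let $K(\G)$ be the best constant in \eqref{eq:Li-intro}, and let $C_P(\G)$ and $C_{LS}(\G)$ be the best constants in
\begin{align*}
\Var_{\mu_1}(f)\le C_P\int|\grad f|^2d\mu_1,\qquad \Ent_{\mu_1}(f^2)\le2C_{LS}\int|\grad f|^2d\mu_1 .
\end{align*}

\begin{theorem}\label{thm:char}
On every step-two Carnot group,
\begin{align*}
\tfrac25\,\vartheta(\G)\le C_P(\G)\le C_{LS}(\G)\le K(\G)^2\le(2\kappa)^{C\kappa}.
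\end{align*}
In particular, for any family of such groups, if one of $\vartheta$, $C_P$, $C_{LS}$, $K$ is bounded on the family, then so are the other three.
\end{theorem}

\begin{remark}
We have not determined the order of growth of $C_{LS}$ and $K$ as $\vartheta\to\infty$. The gap between the two bounds comes from Lemma~\ref{lem:small}, since every other loss in the proofs is polynomial.
\end{remark}

\subsection{Infinite-dimensional groups}
Let $\mathbb V$ be a real Hilbert space with orthonormal basis $(e_i)_{i\ge1}$. Let $(\Omega_a)$ be a finite or countable family of skew-symmetric Hilbert--Schmidt operators on $\mathbb V$ satisfying \eqref{eq:normal}, and put
\begin{align*}
\vartheta=\sup_{|v|=1}\sum_a|\Omega_av|^2\in(0,\infty].
\end{align*}
Let $B^1,B^2,\dots$ be independent real Brownian motions. The series $\Omega_aB_s=\sum_iB^i_s\Omega_ae_i$ converges in $L^2(\bP;\mathbb V)$, so we can define
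\begin{align*}
x_i=B^i_1,\qquad z_a=\frac12\int_0^1\langle\Omega_aB_s,dB_s\rangle .
\end{align*}
The joint law $\mu$ of these variables is the hypoelliptic heat kernel measure. When the family $(\Omega_a)$ is finite, this includes the measures on Heisenberg-like groups studied in \cite{BGM,DEM}. A \emph{cylinder function} has the form $f=F(x_1,\dots,x_d,z_1,\dots,z_l)$, where $F$ is smooth and bounded with bounded derivatives. Its horizontal gradient is
\begin{align*}
\grad f=\sum_{i\le d}(\partial_{x_i}F)\,e_i+\frac12\sum_{a\le l}(\partial_{z_a}F)\,\Omega_aB_1\in\mathbb V .
\end{align*}

\begin{theorem}\label{thm:infinite}
If $\vartheta<\infty$, then every cylinder function satisfies
\begin{align*}
\Ent_\mu(f^2)\le4\Lambda\int|\grad f|^2d\mu ,
\end{align*}
where $\Lambda$ is given by \eqref{eq:Lambda} with $\kappa=\max\{1,\vartheta\}$. If $\vartheta=\infty$, then even the Poincar\'e inequality fails for $\mu$.
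\end{theorem}

\begin{remark}
The condition $\vartheta<\infty$ is automatic when the center has finite dimension. For the L\'evy areas along the edges of an infinite graph, it says that the degrees are bounded.
\end{remark}

\section{Probabilistic preliminaries: the F\"ollmer process}\label{s:prob}

\subsection{Equations for the drift}
Fix $t>0$ and $f\in\cD_+$ with $\E f(g_t)=1$, and define
\begin{align*}
H=\Ent_{\mu_t}(f),\qquad I=\int\frac{|\grad f|^2}{f}d\mu_t,\qquad J=\int\frac{|Zf|^2}{f}d\mu_t .
\end{align*}
Following F\"ollmer \cite{Follmer}, see also \cite{Lehec}, we consider the measure $\bQ=f(g_t)\bP$. Let $u(s,g)=P_{t-s}f(g)$ and
\begin{align*}
Y_s=\grad\log u(s,g_s),\qquad \lambda_s=Z\log u(s,g_s),\qquad 0\le s\le t .
\end{align*}
By Girsanov's theorem $W_s=B_s-\int_0^sY_rdr$ is a $\bQ$-Brownian motion. Put
\begin{align*}
\Phi(s)=\E_\bQ|Y_s|^2,\qquad\Psi(s)=\E_\bQ|\lambda_s|^2 .
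\end{align*}
Then $\Phi(t)=I$ and $\Psi(t)=J$. Since $d\log u(s,g_s)=\langle Y_s,dW_s\rangle+\frac12|Y_s|^2ds$,
\begin{align}\label{eq:entropy}
H=\frac12\int_0^t\Phi(s)\,ds .
\end{align}

\begin{lemma}\label{lem:sde}
The function $\Psi$ is nondecreasing, and there are bounded adapted processes $M$ and $b$ such that
\begin{align}\label{eq:sde}
dY_s=M_sdW_s+(\Omega_{\lambda_s}Y_s+b_s)\,ds,\qquad \E_\bQ|b_s|^2\le\kappa\Psi'(s).
\end{align}
Moreover,
\begin{align}\label{eq:ode}
\Phi'\ge\frac14\Psi-2\sqrt{\kappa\Phi\Psi'} .
\end{align}
\end{lemma}

\begin{proof}
Under $\bQ$ the process $(s,g_s)$ has generator $\mathcal A=\partial_s+L+\langle\grad\log u,\grad\,\cdot\,\rangle$, and $\mathcal A(\varphi/u)=(\partial_s+L)\varphi/u$ for smooth $\varphi$. Write $\ell_a=Z_au/u$ and $y_a=\grad\ell_a(s,g_s)$. Since $Z_a$ commutes with $L$, we have $\mathcal A\ell_a=0$. Hence the components of $\lambda$ are martingales with differentials $\langle y_a,dW\rangle$, and $\Psi'=\sum_a\E_\bQ|y_a|^2$. By \eqref{eq:commute},
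\begin{align*}
\mathcal A\Big(\frac{\grad u}{u}\Big)=\frac1u\sum_a\Omega_a\grad(u\ell_a)=\sum_a\ell_a\Omega_a\frac{\grad u}{u}+\sum_a\Omega_a\grad\ell_a .
\end{align*}
This is the equation in \eqref{eq:sde}, with $M_{ij}=X_jX_i\log u$ and $b=\sum_a\Omega_ay_a$. The bound on $b$ follows from \eqref{eq:dual}.

We have $M-M^*=\Omega_\lambda$, so $\|M\|_{HS}^2\ge|\lambda|^2/4$. As $\langle Y,\Omega_\lambda Y\rangle=0$, It\^o's formula gives $\Phi'=\E_\bQ[\|M\|_{HS}^2+2\langle Y,b\rangle]$. Now \eqref{eq:ode} follows by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Two interpolation inequalities}
Inequality \eqref{eq:ode} is an integrated form of the generalized curvature-dimension inequality, and we exploit it by the interpolation method of \cite{BG,BB}. If $\alpha,\beta$ are $C^1$ functions of $s$ with $\alpha\ge0$ and $\beta>0$, then \eqref{eq:ode} and the bound $2\alpha\sqrt{\kappa\Phi\Psi'}\le\beta\Psi'+\kappa\alpha^2\Phi/\beta$ yield
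\begin{align}\label{eq:interp}
(\alpha\Phi+\beta\Psi)'\ge\Big(\alpha'-\frac{\kappa\alpha^2}{\beta}\Big)\Phi+\Big(\frac\alpha4+\beta'\Big)\Psi .
\end{align}
The first consequence is the reverse logarithmic Sobolev inequality of \cite{BB,BGM}. We include its proof in order to have the constant.

\begin{lemma}\label{lem:reverse}
For $0\le s<t$,
\begin{align}\label{eq:reverse}
(t-s)\Phi(s)+\tfrac18(t-s)^2\Psi(s)\le18\kappa H .
\end{align}
Consequently, for every $\varphi\in\cD_+$,
\begin{align}\label{eq:reverse2}
t|\grad P_t\varphi(e)|^2+\tfrac18t^2|ZP_t\varphi(e)|^2\le18\kappa\,P_t\varphi(e)\Ent_{\mu_t}(\varphi).
\end{align}
\end{lemma}

\begin{proof}
Take $\alpha=t-s$ and $\beta=(t-s)^2/8$. The right-hand side of \eqref{eq:interp} is $-(1+8\kappa)\Phi\ge-9\kappa\Phi$. Integrating over $[s,t]$ and using \eqref{eq:entropy} gives \eqref{eq:reverse}. For \eqref{eq:reverse2} take $s=0$ and $f=\varphi/P_t\varphi(e)$.
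\end{proof}

The second consequence is a logarithmic Sobolev inequality in which the vertical term has an arbitrarily small coefficient.

\begin{lemma}\label{lem:small}
If $t\le1$, then for every $0<\delta\le1$,
\begin{align*}
H\le\delta^{-4\kappa}I+2\kappa\delta J .
\end{align*}
\end{lemma}

\begin{proof}
Let $q=4\kappa/(1+4\kappa)$ and $\rho=\delta^{1+4\kappa}$. With $r=t+\rho-s\le2$, take
\begin{align*}
\alpha=r^{-q},\qquad\beta=\tfrac14(1+4\kappa)\,r^{1-q}.
\end{align*}
Both coefficients on the right-hand side of \eqref{eq:interp} vanish, so $\alpha\Phi+\beta\Psi$ is nondecreasing. Therefore
\begin{align*}
\Phi(s)\le2\left(\rho^{-q}I+\tfrac54\kappa\rho^{1-q}J\right)\le2\left(\delta^{-4\kappa}I+2\kappa\delta J\right),
\end{align*}
and the claim follows from \eqref{eq:entropy}.
\end{proof}

\section{Proof of Theorem~\ref{thm:LSI}}\label{s:proof1}

We keep the notation of Section~\ref{s:prob}, with $t=1$. For $0<\eps\le1/4$ define
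\begin{align*}
\widetilde f(g)=\E f(g_\eps g),\qquad\widetilde H=\Ent_{\mu_{1-\eps}}(\widetilde f).
\end{align*}
Then $\widetilde f\in\cD_+$ and $\int\widetilde f\,d\mu_{1-\eps}=1$. The number $\widetilde H$ is the relative entropy of $\bQ$ with respect to $\bP$ on the increments of $B$ after time $\eps$. We estimate it from above and from below.

\begin{lemma}\label{lem:upper}
We have $\widetilde H\le\eps^{-16\kappa}I+288\kappa^2\eps^2H$.
\end{lemma}

\begin{proof}
Let $\widetilde I$ and $\widetilde J$ be the horizontal and vertical Fisher informations of $\widetilde f$ with respect to $\mu_{1-\eps}$. By left-invariance $\grad\widetilde f(g)=\E[(\grad f)(g_\eps g)]$. Hence by the Cauchy--Schwarz inequality
\begin{align*}
\frac{|\grad\widetilde f|^2}{\widetilde f}(g)\le\E\Big[\frac{|\grad f|^2}{f}(g_\eps g)\Big].
\end{align*}
Integration with respect to $\mu_{1-\eps}$ gives $\widetilde I\le I$.

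For $g\in\G$ let $f_g(h)=f(hg)$. Then $\widetilde f(g)=P_\eps f_g(e)$. Since the $Z_a$ are central, also $Z\widetilde f(g)=ZP_\eps f_g(e)$. By \eqref{eq:reverse2},
\begin{align*}
\widetilde J\le\frac{144\kappa}{\eps^2}\int\Ent_{\mu_\eps}(f_g)\,\mu_{1-\eps}(dg)=\frac{144\kappa}{\eps^2}(H-\widetilde H)\le\frac{144\kappa}{\eps^2}H .
\end{align*}
It remains to apply Lemma~\ref{lem:small} to $\widetilde f$, with $t=1-\eps$ and $\delta=\eps^4$.
\end{proof}

The next proposition is the key step. It uses a test statistic which depends on the forgotten part of the path, and it pays for this dependence by an information term. A similar accounting appears in statistics, see \cite{RZ}.

\begin{proposition}\label{prop:lower}
We have
\begin{align*}
|Y_0|^2\le\frac{12}{\eps}\,\widetilde H+36\kappa\eps\,\Psi(1/2).
\end{align*}
\end{proposition}

\begin{proof}
We may assume that $Y_0\neq0$. Put $v=Y_0/|Y_0|$, $\Psi_*=\Psi(1/2)$ and $\eta^2=1/(2\kappa\eps)$. Note that $\Psi\le\Psi_*$ on $[0,2\eps]$.

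\emph{Step 1: the observation.} We enlarge the probability space. Let $\bS$ be a measure under which $B$ is a standard Brownian motion and $(O_s/\eta)_{s\le2\eps}$ is an independent standard Brownian motion in $\R^k$. We use the joint filtration of $B$ and $O$. Define
\begin{align*}
D=\exp\Big(\frac1{\eta^2}\int_0^{2\eps}\langle\lambda_s,dO_s\rangle-\frac1{2\eta^2}\int_0^{2\eps}|\lambda_s|^2ds\Big),\qquad\widehat\bQ=f(g_1)\,D\;\bS .
\end{align*}
The process $\lambda$ is bounded and is a function of $B$. Apply the Cameron--Martin theorem conditionally on $B$. It shows that under $\widehat\bQ$ the process $B$ has law $\bQ$, and that
\begin{align*}
O_s=\int_0^s\lambda_r\,dr+\eta\gamma_s ,
\end{align*}
where $\gamma$ is a standard Brownian motion independent of $B$. We write $\widehat\E$ for expectation under $\widehat\bQ$. Then
\begin{align}\label{eq:cost}
\widehat\E\log D=\frac1{2\eta^2}\int_0^{2\eps}\Psi(s)\,ds\le2\kappa\eps^2\Psi_* .
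\end{align}

\emph{Step 2: following the drift.} Let $w$ be the solution of the linear It\^o equation
\begin{align*}
dw_s=\sum_a\Omega_aw_s\,dO^a_s,\qquad w_0=v .
\end{align*}
It is a function of $O$ alone. By skew-symmetry $d|w_s|^2=\eta^2\langle Tw_s,w_s\rangle ds$, so
\begin{align*}
|w_s|^2\le\exp(2\eta^2\kappa\eps)<3\qquad\text{for }s\le2\eps .
\end{align*}
Under $\widehat\bQ$ we have $dw=\Omega_\lambda w\,ds+\eta\sum_a\Omega_aw\,d\gamma^a$. Compare this with \eqref{eq:sde}. The Brownian motions $W$ and $\gamma$ are independent, and $\langle\Omega_\lambda Y,w\rangle+\langle Y,\Omega_\lambda w\rangle=0$. It follows that $\langle Y_s,w_s\rangle-\int_0^s\langle b_r,w_r\rangle dr$ is a martingale. Hence for $s\le2\eps$,
\begin{align}\label{eq:track}
\widehat\E\langle Y_s,w_s\rangle\ge|Y_0|-\int_0^{2\eps}\sqrt{3\kappa\Psi'(r)}\,dr\ge|Y_0|-\sqrt{6\kappa\eps\Psi_*}=:A .
\end{align}
If $A\le0$ the proposition is proved, so we assume that $A>0$.

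\emph{Step 3: the test statistic.} Let $\theta=A/3$ and
\begin{align*}
\Xi=\theta\int_\eps^{2\eps}\langle w_s,dB_s\rangle-\frac{\theta^2}2\int_\eps^{2\eps}|w_s|^2ds .
\end{align*}
Since $w$ is bounded and adapted, $\E_\bS\exp\Xi=1$. On the other hand $dB=Y\,ds+dW$, so \eqref{eq:track} gives
\begin{align}\label{eq:gain}
\widehat\E\,\Xi\ge\eps\theta A-\tfrac32\eps\theta^2=\tfrac16\eps A^2 .
\end{align}

Let $\mathcal G$ be the $\sigma$-algebra generated by $O$ and $(B_s-B_\eps)_{\eps\le s\le1}$, and let $g'=g_\eps^{-1}g_1$. Both $\Xi$ and $g'$ are $\mathcal G$-measurable, while $g_\eps$ is independent of $\mathcal G$ under $\bS$. Therefore $\E_\bS[f(g_1)\mid\mathcal G]=\widetilde f(g')$. By Jensen's inequality,
\begin{align*}
\widehat\E\big[\Xi-\log\widetilde f(g')-\log D\big]&\le\log\widehat\E\Big[\frac{\exp\Xi}{\widetilde f(g')D}\Big]\\
&=\log\E_\bS\Big[\frac{f(g_1)\exp\Xi}{\widetilde f(g')}\Big]=\log\E_\bS\exp\Xi=0 .
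\end{align*}
Moreover $\widehat\E\log\widetilde f(g')=\E[f(g_1)\log\widetilde f(g')]=\widetilde H$. Together with \eqref{eq:cost} and \eqref{eq:gain} this yields
\begin{align*}
A^2\le\frac6\eps\,\widetilde H+12\kappa\eps\Psi_* .
\end{align*}
We conclude by noting that $|Y_0|^2\le2A^2+12\kappa\eps\Psi_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LSI}]
By left-invariance and scaling it suffices to work at the point $e$ with $t=1$. Let $f\in\cD_+$ and $\E f(g_1)=1$. By \eqref{eq:reverse} we have $\Psi(1/2)\le576\kappa H$. Lemma~\ref{lem:upper} and Proposition~\ref{prop:lower} then give
\begin{align*}
|Y_0|^2\le12\,\eps^{-16\kappa-1}I+24192\,\kappa^2\eps H .
\end{align*}
Choosing $\eps=1/(25000\kappa^2)$ we obtain
\begin{align}\label{eq:onestep}
|Y_0|^2\le\Lambda I+H .
\end{align}

This holds for every normalized function in $\cD_+$. Fix $s<1$, put $\tau=1-s$, and apply it to
\begin{align*}
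h\longmapsto\frac{f(g_s\,\delta_{\sqrt\tau}h)}{P_\tau f(g_s)} .
\end{align*}
By the Markov property, scaling and \eqref{eq:entropy}, the quantities $|Y_0|^2$, $I$ and $H$ for this function are, respectively,
\begin{align*}
\tau|Y_s|^2,\qquad\tau\,\E_\bQ\big[|Y_1|^2\mid\cF_s\big],\qquad\frac12\,\E_\bQ\Big[\int_s^1|Y_r|^2dr\Bigm|\cF_s\Big].
\end{align*}
Taking expectations in \eqref{eq:onestep} and dividing by $\tau$ we get
\begin{align*}
\Phi(s)\le\Lambda I+\frac1{2\tau}\int_s^1\Phi(r)\,dr\le\Lambda I+\frac12\sup_{[0,1]}\Phi .
\end{align*}
The function $\Phi$ is bounded and continuous, so $\Phi\le2\Lambda I$ on $[0,1]$. At $s=0$ this is \eqref{eq:Fisher}. By \eqref{eq:entropy} it also gives $H\le\Lambda I$. For $f\in\cD$ we apply the last inequality to a multiple of $f^2+r$ and let $r\downarrow0$. This proves \eqref{eq:LSI}.
\end{proof}

\section{Proof of Theorem~\ref{thm:Li}}\label{s:proof2}

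We first derive a Gaussian isoperimetric inequality from Theorem~\ref{thm:LSI}, in the spirit of Ledoux's proof of Buser's inequality \cite{Ledoux}. We then combine it with Lemma~\ref{lem:reverse}.

Let $0\le\varphi\le1$ be a Borel function and let $m=P_t\varphi(g)$. The entropy of $\varphi(g\,\cdot)$ with respect to $\mu_t$ is at most $m\log(1/m)$. Since the heat kernel is a Schwartz function, \eqref{eq:reverse2} extends to $\varphi$ by approximation. As $m\sqrt{\log(1/m)}\le0.43$, this gives
\begin{align}\label{eq:sup}
|\grad P_t\varphi(g)|\le\sqrt{\frac{18\kappa}t}\;m\sqrt{\log\frac1m}\le2\sqrt{\frac\kappa t},\qquad|ZP_t\varphi(g)|\le\frac{6\sqrt\kappa}t .
\end{align}

Next, $(rv,0)\,g_t=g_t\,(rv,0)\,(0,r\omega(v,B_t))$ for $v\in\R^n$ and $r\in\R$. Differentiating in $r$ we find, for $\varphi\in\cD$,
\begin{align*}
\langle\grad P_t\varphi(g)-P_t\grad\varphi(g),v\rangle=\E\langle\omega(v,B_t),Z\varphi(gg_t)\rangle .
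\end{align*}
Because $\E|\omega(v,B_t)|^2\le\kappa t|v|^2$, it follows that
\begin{align}\label{eq:defect}
|\grad P_t\varphi-P_t\grad\varphi|\le\sqrt{\kappa t}\,\|Z\varphi\|_\infty .
\end{align}

\begin{lemma}\label{lem:weak}
Let $\varphi\in\cD$ with $0\le\varphi\le1$. Then for all $t>0$,
\begin{align*}
P_t(\varphi^2)-(P_t\varphi)^2\le C\Lambda\kappa^2\big(\sqrt t\,P_t|\grad\varphi|\big)^{2/5}.
\end{align*}
\end{lemma}

\begin{proof}
We may work at $e$ with $t=1$. Put $p=P_1|\grad\varphi|(e)$. We first show that
\begin{align}\label{eq:holder}
|\grad P_1\varphi(e)|^2\le C\Lambda\kappa^2p^{2/5}.
\end{align}
Let $0<\eps\le1/4$, $\tau=\eps^3$ and $\widetilde\varphi(g)=\E\varphi(g_\eps g)$. By left-invariance,
\begin{align*}
P_\eps(\grad P_{1-\eps}\varphi)(e)=\grad P_{1-\eps}\widetilde\varphi(e),\qquad P_{1-\eps}|\grad\widetilde\varphi|(e)\le p .
\end{align*}
We apply \eqref{eq:defect} at time $\eps$ to the function $P_{1-\eps}\varphi$, whose vertical gradient is at most $8\sqrt\kappa$ by \eqref{eq:sup}. This gives
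\begin{align}\label{eq:cross}
|\grad P_1\varphi(e)|\le|\grad P_{1-\eps}\widetilde\varphi(e)|+8\kappa\sqrt\eps .
\end{align}

As in Lemma~\ref{lem:upper}, $Z\widetilde\varphi(g)=ZP_\eps[\varphi(\cdot\,g)](e)$, and so $|Z\widetilde\varphi|\le6\sqrt\kappa/\eps$. Thus \eqref{eq:sup} and \eqref{eq:defect} provide two bounds for $\psi=P_\tau\widetilde\varphi$:
\begin{align*}
|\grad\psi|\le2\sqrt{\kappa/\tau},\qquad|\grad\psi|\le P_\tau|\grad\widetilde\varphi|+6\kappa\sqrt\eps .
\end{align*}
Distinguishing which of the last two terms is larger, we get
\begin{align*}
|\grad\psi|^2\le4\sqrt{\kappa/\tau}\;P_\tau|\grad\widetilde\varphi|+144\kappa^2\eps .
\end{align*}
Now \eqref{eq:L2}, applied to $\psi$ at time $1-\eps-\tau$, and \eqref{eq:cross} show that
\begin{align*}
|\grad P_1\varphi(e)|^2\le C\Lambda\kappa^2\left(\eps^{-3/2}p+\eps\right).
\end{align*}
If $p^{2/5}\le1/4$ we take $\eps=p^{2/5}$, or let $\eps\to0$ when $p=0$. Otherwise \eqref{eq:holder} follows from \eqref{eq:sup}. This proves \eqref{eq:holder}.

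By scaling, $|\grad P_s\varphi|^2\le C\Lambda\kappa^2s^{-4/5}(P_s|\grad\varphi|)^{2/5}$ everywhere on $\G$. Hence by Jensen's inequality
\begin{align*}
\Var_{\mu_1}(\varphi)=\int_0^1P_{1-s}\big(|\grad P_s\varphi|^2\big)(e)\,ds\le C\Lambda\kappa^2p^{2/5}\int_0^1s^{-4/5}ds .
\end{align*}
The integral is finite, and the lemma follows.
\end{proof}

In particular, there is $c_0\ge c(\Lambda\kappa^2)^{-5/2}$ such that for $\varphi$ as in the lemma
\begin{align}\label{eq:half}
P_t(\varphi^2)(g)-P_t\varphi(g)^2\ge\tfrac18\quad\Longrightarrow\quad P_t|\grad\varphi|(g)\ge c_0/\sqrt t .
\end{align}

\begin{proposition}\label{prop:iso}
Let $A\subset\G$ be a Borel set such that $A$ or its complement is bounded, and let $m=\min\{\mu_1(A),1-\mu_1(A)\}$. Suppose that $\varphi_j\in\cD$, $0\le\varphi_j\le1$, and $\varphi_j\to\one_A$ pointwise. Then
\begin{align*}
p:=\liminf_{j\to\infty}\int|\grad\varphi_j|\,d\mu_1\ge\frac{c_0}{240\sqrt{\Lambda\kappa}}\;m\sqrt{\log\frac1m} .
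\end{align*}
\end{proposition}

\begin{proof}
Passing to the complement if necessary, we assume that $m=\mu_1(A)\in(0,1/2]$. We may also assume that $p<\infty$. The process $N_s=P_{1-s}\one_A(g_s)$ is a continuous $\bP$-martingale on $[0,1]$, with $N_0=m$ and $N_1=\one_A(g_1)$. Let $\sigma$ be the first time $s<1$ at which $N_s=3/4$, and let $\sigma=1$ if there is none. On $\{\sigma=1\}$ we have $N_1=0$, so $\bP(\sigma<1)=4m/3$.

On $\{\sigma<1\}$ the conditional variance of $\one_A(g_1)$ given $\cF_\sigma$ equals $3/16$. Hence \eqref{eq:half} applies to $\varphi_j$ for all large $j$, with $t=1-\sigma$ and $g=g_\sigma$. By the strong Markov property and Fatou's lemma,
\begin{align}\label{eq:stop}
p\ge c_0\,\E\big[(1-\sigma)^{-1/2};\,\sigma<1\big]\ge\tfrac43c_0m .
\end{align}
This proves the proposition when $m>1/16$.

Let $m\le1/16$ and set $t=(c_0m/(3p))^2\le1/16$. By \eqref{eq:stop} we have $\bP(1-t<\sigma<1)\le m/3$, and therefore $\bP(\sigma\le1-t)\ge m$. On this event $N_{1-t}\le1$ has conditional mean $3/4$ given $\cF_\sigma$, so it is at least $1/2$ with conditional probability at least $1/2$. Thus the function $u=P_t\one_A\in\cD$ satisfies
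\begin{align*}
\mu_{1-t}(u\ge1/2)\ge m/2,\qquad\mu_{1-t}(u>1/4)\le4m,
\end{align*}
where the second bound is Markov's inequality.

Take a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1/4]$, $\chi=1$ on $[1/2,\infty)$ and $|\chi'|\le5$. Let $\psi=\chi(u)\in\cD$. By Jensen's inequality and \eqref{eq:sup},
\begin{align*}
\Ent_{\mu_{1-t}}(\psi^2)\ge\frac m2\log\frac1{4m}\ge\frac m4\log\frac1m,\qquad\int|\grad\psi|^2d\mu_{1-t}\le\frac{400\kappa m}t .
\end{align*}
Now \eqref{eq:LSI} gives $t\log(1/m)\le6400\Lambda\kappa$. Since $p=c_0m/(3\sqrt t)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Li}]
It suffices to treat the point $e$ and $t=1$. Let $f\in\cD$ and $A_r=\{f>r\}$. For all $r$ except the value of $f$ at infinity, either $A_r$ or its complement is bounded. Fix a smooth nondecreasing function $\chi$ which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Then $\varphi_{j,r}=\chi(j(f-r))$ belongs to $\cD$ and converges pointwise to $\one_{A_r}$.

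Apply the first inequality in \eqref{eq:sup} to $A_r$ or to its complement, whichever has the smaller measure. Combined with Proposition~\ref{prop:iso}, it gives
\begin{align*}
|\grad P_1\one_{A_r}(e)|\le K_0\liminf_{j\to\infty}\int|\grad\varphi_{j,r}|\,d\mu_1,\qquad K_0=\frac{C\kappa\sqrt\Lambda}{c_0}.
\end{align*}
We have $f=\inf f+\int_{\inf f}^{\sup f}\one_{A_r}\,dr$ and $\int_\R|\grad\varphi_{j,r}|\,dr=|\grad f|$. Integrating in $r$ and using Fatou's lemma, we obtain
\begin{align*}
|\grad P_1f(e)|\le K_0\int|\grad f|\,d\mu_1 .
\end{align*}
Finally, $K_0\le C\Lambda^3\kappa^6\le(2\kappa)^{C\kappa}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:char} and Theorem~\ref{thm:infinite}}\label{s:proof3}

The lower bounds come from a cubic polynomial. It is a multidimensional version of the test function used in \cite{DM}. The next lemma holds both in $\R^n$ and in the Hilbert space $\mathbb V$, where $\langle y,B_1\rangle$ is understood as a Wiener integral.

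\begin{lemma}\label{lem:test}
Let $\Omega_1,\dots,\Omega_l$ satisfy \eqref{eq:normal}, and let $T=\sum_{a\le l}\Omega_a^*\Omega_a$. For a unit vector $v$ put $\vartheta_v=\langle Tv,v\rangle$ and
\begin{align*}
f=\sum_{a\le l}z_a\langle\Omega_av,B_1\rangle+\frac12\langle Tv,B_1\rangle ,
\end{align*}
where $z_a=\frac12\int_0^1\langle\Omega_aB_s,dB_s\rangle$. Then $\Var(f)\ge\vartheta_v^2/4$ and $\E|\grad f|^2\le5\vartheta_v/8$.
\end{lemma}

\begin{proof}
The transformation $B_s\mapsto B_1-B_{1-s}$ preserves the law of $B$, fixes $B_1$ and changes the sign of each $z_a$. Hence $\E[z_a\mid B_1]=0$, and
\begin{align*}
\Var(f)\ge\tfrac14|Tv|^2\ge\tfrac14\vartheta_v^2 .
\end{align*}

Write $y_a=\Omega_av$ and $U=\sum_a\langle y_a,B_1\rangle\Omega_aB_1$. Since $\E U=\sum_a\Omega_ay_a=-Tv$,
\begin{align*}
\grad f=\sum_az_ay_a+\frac12(U-\E U),
\end{align*}
and the two terms are orthogonal in $L^2(\bP)$. It\^o's isometry gives $\E z_az_b=\delta_{ab}/8$, so the first term has second moment $\vartheta_v/8$.

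For the second term, the $i$-th component of $U$ is the Gaussian quadratic form with matrix $S_i=\sum_ay_a\otimes\Omega_a^*e_i$. Its variance is at most $2\|S_i\|_{HS}^2$. By \eqref{eq:normal},
\begin{align*}
\sum_i\|S_i\|_{HS}^2=\sum_{a,b}\langle y_a,y_b\rangle\tr(\Omega_a\Omega_b^*)=\vartheta_v .
\end{align*}
Thus $\E|\grad f|^2\le\vartheta_v/8+\vartheta_v/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
As in Remark~\ref{rem:cutoff}, the Poincar\'e inequality extends to polynomials. Taking $\vartheta_v=\vartheta(\G)$ in Lemma~\ref{lem:test} gives $C_P\ge2\vartheta(\G)/5$. The inequality $C_P\le C_{LS}$ follows by applying the logarithmic Sobolev inequality to $1+rf$ with $r\to0$.

In the notation of Section~\ref{s:prob} with $t=1$, inequality \eqref{eq:Li-intro} says that $|Y_s|\le K\,\E_\bQ[\,|Y_1|\mid\cF_s]$. Hence $\Phi\le K^2I$, and \eqref{eq:entropy} gives $H\le K^2I/2$. That is, $C_{LS}\le K^2$. The last inequality is Theorem~\ref{thm:Li}.
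\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Let $\Pi_N$ be the orthogonal projection onto the span of $e_1,\dots,e_N$.

Suppose that $\vartheta<\infty$, and let $f=F(x_1,\dots,x_d,z_1,\dots,z_l)$ be a cylinder function. For $N\ge d$ and $a\le l$ put $\Omega_a^N=\Pi_N\Omega_a\Pi_N$. Then $\Omega_a^N\to\Omega_a$ in the Hilbert--Schmidt norm, so the Gram matrix $\Gamma_N$ of $\Omega_1^N,\dots,\Omega_l^N$ tends to the identity. For large $N$ these operators therefore define a step-two Carnot group $\G_N$. Orthonormalizing them by means of $\Gamma_N^{-1/2}$ shows that
\begin{align*}
\vartheta(\G_N)\le\|\Gamma_N^{-1}\|_{op}\,\vartheta\longrightarrow\vartheta .
\end{align*}
By Theorem~\ref{thm:LSI} and Remark~\ref{rem:cutoff}, inequality \eqref{eq:LSI} holds for $F$ on $\G_N$, with a constant whose upper limit is at most $4\Lambda$. By It\^o's isometry,
\begin{align*}
\frac12\int_0^1\langle\Omega_a^NB_s,dB_s\rangle\to z_a,\qquad\Omega_a^NB_1\to\Omega_aB_1\qquad\text{in }L^2(\bP).
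\end{align*}
Since $F$ and its derivatives are bounded and continuous, we can pass to the limit on both sides of \eqref{eq:LSI}.

Conversely, suppose that $\mu$ satisfies the Poincar\'e inequality with a constant $C_P$ for cylinder functions. By a smooth cutoff it then holds for polynomials in finitely many of the variables $x_i$, $z_a$. Fix $l$ and a unit vector $v$. In the function $f$ of Lemma~\ref{lem:test}, replace $\Omega_av$ and $Tv$ by $\Pi_N\Omega_av$ and $\Pi_NTv$. The resulting polynomials and their horizontal gradients converge in $L^2(\bP)$ to $f$ and $\grad f$. Hence Lemma~\ref{lem:test} gives
\begin{align*}
\sum_{a\le l}|\Omega_av|^2\le\tfrac52\,C_P .
\end{align*}
As $l$ and $v$ are arbitrary, $\vartheta<\infty$.
\end{proof}

\end{document}
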